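\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\TB}{\operatorname{TB}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cg}{\bar\sigma}

\title{Two obstructions to slicing knots in indefinite 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Gilmer's Casson--Gordon bound on the slice genus to null-homologous surfaces in a 4-manifold $X$, in a form that depends on the genus $g$ and on $b_2(X)$ only through $2g+b_2(X)$. The bound is sharp for a family of algebraically slice knots. It determines their stabilizing numbers, which answers a question of Conway and Nagel. We also show that a lower bound for the self-intersection numbers of spheres in the blown-up $K3$ surface, as conjectured by Stipsicz and Szab\'o, would imply that some topologically slice knot is not smoothly slice in $K3$. We do not prove that lower bound.
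\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, connected, oriented 4-manifold, and let $X^\circ$ be the complement of an open ball. A knot $K\subset\partial X^\circ$ is {\em slice in $X$} if it bounds an embedded disk in $X^\circ$, and {\em H-slice in $X$} if the disk can be chosen to be null-homologous in $H_2(X^\circ,\partial X^\circ)$. The two notions are far apart when $X$ is indefinite. Every knot is slice in $S^2\times S^2$ \cite{Norman}, whereas a knot is H-slice in some $\#^m S^2\times S^2$ only if its Arf invariant vanishes. For such a knot, Conway and Nagel \cite{CN} define the {\em stabilizing number} $\sn(K)$ to be the least $m$ for which $K$ is H-slice in $\#^m S^2\times S^2$ by a locally flat disk. They prove that
\begin{equation}\label{eq:upper}
\sn(K)\le g_4^{\mathrm{top}}(K),
\end{equation}
and that the Levine--Tristram signatures give the same lower bound for both sides.

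For algebraically slice knots one turns to the Casson--Gordon signatures $\cg(K,\chi)$ \cite{CG}. These are indexed by characters $\chi$ on the first homology of the double branched cover $Y_K$. For an odd prime $p$, write
\[ r_p(K)=\dim H^1(Y_K;\Z/p).\]
The following is the form in which they are usually applied to the slice genus.

\vskip0.1in
\noindent{\bf Gilmer's inequality} \cite{Gilmer}. {\em If $K$ bounds a locally flat surface of genus $g$ in the 4-ball, then there is a subspace of $H^1(Y_K;\Z/p)$ of dimension at least $\frac12 r_p(K)-g$ on which
\[ |\cg(K,\chi)+\sigma(K)|\le 4g.\]}
\vskip0.05in

\noindent Conway and Nagel adapt Gilmer's argument to null-homologous disks in $\#^m S^2\times S^2$. As they point out, a factor of two is lost. Gilmer's argument produces a non-trivial character once $r_p(K)>2g$, while theirs needs $r_p(K)>4m$.

The loss shows up in the most familiar examples. Let $R$ be an algebraically slice knot with a genus one Seifert surface, presented as a disk with two bands, and suppose that $r_p(R)=2$. The knot $9_{46}$, with $p=3$, is an example. Let $R(J,J)$ be the result of tying a knot $J$ into each band without changing the framings, and set
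\[ K_n=\#^n R(J,J).\]
If the signatures of $J$ are large, Gilmer's inequality gives $g_4^{\mathrm{top}}(K_n)=n$, but the bound of \cite{CN} gives only $\sn(K_n)\ge n/2$. The introduction of \cite{CN} ends by asking about such a connected sum with three summands.

\begin{question}[\bf Conway--Nagel]\label{q:CN}
Is the stabilizing number of $\#^3R(J,J)$ equal to $2$ or to $3$?
\end{question}

Our main result recovers the factor of two, and it applies to any 4-manifold with trivial first homology.

\begin{thm}\label{thm:main}
Let $X$ be a closed, connected, oriented topological 4-manifold with $H_1(X;\Z)=0$. Suppose that $K$ bounds a connected, oriented, locally flat, null-homologous surface of genus $g$ in $X^\circ$, and put $b=2g+b_2(X)$. Then for each odd prime $p$ there is a subspace of $H^1(Y_K;\Z/p)$ of dimension at least $\frac12(r_p(K)-b)$ on which
\[ |\cg(K,\chi)+\sigma(K)+2\sigma(X)|\le 2b.\]
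\end{thm}

For $X=\#^m S^2\times S^2$ this is Gilmer's inequality with $g+m$ in place of $g$. The reason for the improvement is simple. Each $S^2\times S^2$ summand contributes four second homology classes to the double cover, but two of them are invariant under the covering involution, and invariant classes cannot affect the homology of $Y_K$. The resulting bound is best possible.

\begin{thm}\label{thm:examples}
Fix $R$, $p$ and $n\ge1$. If the Levine--Tristram signatures of $J$ at the non-trivial $p$-th roots of unity are all sufficiently large, then every surface as in Theorem \ref{thm:main} with boundary $K_n$ satisfies
\[ 2g+b_2(X)\ge 2n.\]
Equality is attained in $X=\#^m S^2\times S^2$ for each $0\le m\le n$. In particular $\sn(K_n)=n$, and the answer to Question \ref{q:CN} is $3$.
\end{thm}

One should compare these results with those of Cha \cite{Cha}, who uses $L^2$-signatures to bound from below the second Betti number of a 4-manifold in which a given knot is H-slice.

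Much less is known when the homology class of the disk is unrestricted, since the exterior of a primitive class need not have any covers. The basic open case was raised by Manolescu, Marengon and Piccirillo \cite{MMP}, and is Problem 4.42 of \cite{K3}.

\begin{question}[\bf Manolescu--Marengon--Piccirillo]\label{q:K3}
Is there a knot that is not smoothly slice in the $K3$ surface?
\end{question}

Every knot of unknotting number at most $21$ is slice in $K3$ \cite{MM}. Nakamura and Qin \cite{NQ} have found a 12-component link that is not. They also show that a 2-component example exists if the self-intersection numbers of smooth spheres in $K3$ are bounded below. Stipsicz and Szab\'o \cite{SS} conjecture such a bound in any 4-manifold with $b_2^+>1$ and non-trivial Seiberg--Witten invariants. The lowest value known in $K3$ is $-86$ \cite{FM}.

We do not settle Question \ref{q:K3}. We do show that the Stipsicz--Szab\'o conjecture would settle it, with a knot in place of a link, at the price of one blow-up. Let $D$ be the positive untwisted Whitehead double of the right-handed trefoil, and let $D_{q,1}$ be its $(q,1)$-cable. These knots have trivial Alexander polynomial, so they are topologically slice in the 4-ball \cite{FQ}.

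\begin{thm}\label{thm:K3}
Let $X$ be a closed symplectic 4-manifold with $b_1(X)=0$ and $b_2^+(X)\equiv3\pmod 4$, and let $q\ge1$. If $D_{q,1}$ is smoothly slice in $X$, then $X\#\CPb$ contains a smoothly embedded sphere of self-intersection at most $-q$.

In particular, either $K3\#\CPb$ contains smooth spheres of arbitrarily negative self-intersection, or only finitely many of the knots $D_{q,1}$ are smoothly slice in $K3$.
\end{thm}

We expect the second alternative to hold.

\begin{conjecture}
For all sufficiently large $q$, the knot $D_{q,1}$ is not smoothly slice in $K3$.
\end{conjecture}

\section{Proof of Theorems}

The proof of Theorem \ref{thm:main} follows the outline of \cite{CG,Gilmer,CN}. We build a 4-manifold bounded by the zero surgery on $K$, count the characters that extend over its double cover, and bound a twisted signature by a twisted Betti number. The new step is to make the count inside the $(-1)$-eigenspace of the covering involution. Theorem \ref{thm:examples} then follows from Litherland's satellite formula. Theorem \ref{thm:K3} is independent of these. It comes from applying a slice-Bennequin inequality to knots which have large Thurston--Bennequin number and whose mirrors are H-slice in a single $\CPb$.

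We first recall the invariant $\cg(K,\chi)$, which is denoted $\sigma_1\tau(K,\chi)$ in \cite{CG}. Let $M$ be the zero surgery on $K$, and let $M_2$ be its double cover. Then
\[ H_1(M_2;\Z)\cong H_1(Y_K;\Z)\oplus\Z.\]
The first summand has odd order, and the covering involution acts on it by $-1$. The second is generated by the preimage of a meridian, and is fixed. A character $\chi\colon H_1(Y_K;\Z)\to\Z/p\subset\Z/p^k$ therefore gives a homomorphism $H_1(M_2;\Z)\to\Z/p^k\times\Z$. We let the two generators of $\Z/p^k\times\Z$ act on the field $\C(t)$ by $e^{2\pi i/p^k}$ and by $t$.

\begin{defn}[\cite{CG}]\label{def:cg}
Let $U$ be a compact oriented 4-manifold with $\partial U=M_2$, over which the homomorphism to $\Z/p^k\times\Z$ extends for some $k$. Represent the intersection form on $H_2(U;\C(t))$ by a hermitian matrix $B(t)$. Then
\[ \cg(K,\chi)=\tfrac12\lim_{\theta\to0^+}\big(\sigma(B(e^{i\theta}))+\sigma(B(e^{-i\theta}))\big)-\sigma(U).\]
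\end{defn}

This number does not depend on $U$ or $k$. In general only a multiple of $M_2$ bounds, and one divides by the multiplicity. We write $\sigma_J(\omega)$ for the Levine--Tristram signature of $J$, so that $\sigma(K)=\sigma_K(-1)$.

\begin{prop}[\cite{Litherland}]\label{prop:sat}
The invariant $\cg$ is additive under connected sum:
\[ \cg(K\#K',\chi\oplus\chi')=\cg(K,\chi)+\cg(K',\chi').\]
Suppose that $K(J)$ is obtained from $K$ by tying $J$ into the strands passing through an unknot $\eta$ with $\operatorname{lk}(K,\eta)=0$. Then $H_1(Y_{K(J)};\Z)$ is naturally identified with $H_1(Y_K;\Z)$, and
\[ \cg(K(J),\chi)=\cg(K,\chi)+2\sigma_J(\omega^{\chi(\tilde\eta)}),\]
where $\omega=e^{2\pi i/p}$ and $\tilde\eta$ is either lift of $\eta$ to $Y_K$.
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $\Sigma\subset X^\circ$ be the given surface. It has a normal bundle \cite[Section 9.3]{FQ}, and we let $E$ be its exterior. Since $H_1(X;\Z)=0$ and $\Sigma$ is null-homologous, $H_1(E;\Z)$ is infinite cyclic and is generated by a meridian. Trivialize the normal bundle so that $H_1(\Sigma\times\{\mathrm{pt}\})\to H_1(E)$ is zero. On $K$ this trivialization is the Seifert framing.

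Identify $\Sigma$ with the complement of a disk in the boundary of a genus $g$ handlebody $H$, and set
\[ Z=E\cup_{\Sigma\times S^1}(H\times S^1).\]
Then $\partial Z=M$. The map $H_1(\Sigma\times S^1)\to H_1(H\times S^1)$ is onto and its kernel dies in $E$, so $H_1(Z;\Z)\cong\Z$ is still generated by a meridian. Writing $e$ for the Euler characteristic, we have
\begin{equation}\label{eq:euler}
e(Z)=e(X^\circ)-e(\Sigma)=(1+b_2(X))-(1-2g)=b.
\end{equation}

We can also obtain $Z$ by attaching a 0-framed 2-handle to $X^\circ$ along $K$, and then replacing a neighborhood of the capped-off surface by $H\times S^1$. By Novikov additivity, $\sigma(Z)=\sigma(X)$. Let $Z_2$ be the double cover of $Z$, so that $\partial Z_2=M_2$. The 4-dimensional description of the knot signature is $\sigma(K)=\sigma(Z_2)-2\sigma(Z)$, and hence
\begin{equation}\label{eq:sign}
\sigma(Z_2)=\sigma(K)+2\sigma(X).
\end{equation}

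Let $Z_\infty$ be the infinite cyclic cover of $Z$, with deck transformation $s$, and let $A=H_1(Z_\infty;\Z)$. This is a finitely generated $\Z[s^{\pm1}]$-module. Since $H_1(Z;\Z)\cong\Z$, Milnor's exact sequence \cite{Milnor} shows that $s-1$ acts surjectively on $A$. We record two consequences.
\begin{enumerate}
\item[(a)] The $\F_p[s^{\pm1}]$-module $H_1(Z_\infty;\F_p)=A\otimes\F_p$ has no free summand. It is therefore finite dimensional over $\F_p$.
\item[(b)] The element $s^2-1=(s-1)^2$ acts surjectively on $A\otimes\F_2$. The finitely generated abelian group $A/(s^2-1)A$ is therefore finite. Since $H_1(Z_2;\Z)\cong\Z\oplus A/(s^2-1)A$, we get $b_1(Z_2)=1$.
\end{enumerate}

We now count the characters that extend over $Z_2$. For this part of the proof we take coefficients in the localization $\Lambda=\Z_{(p)}$. As $p$ is odd, all homology and cohomology groups of $Z_2$, $M_2$ and $(Z_2,M_2)$ split into eigenspaces for the covering involution. The involution preserves orientation, so the splitting is respected by Poincar\'e--Lefschetz duality, as well as by the sequence of the pair and the universal coefficient sequence. A superscript minus sign will denote the $(-1)$-eigenspace. Put
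\[ G=H_1(M_2)^-=H_1(Y_K;\Z)\otimes\Lambda,\qquad T=H_1(Z_2)^-.\]
By transfer, the $(+1)$-eigenspace of $H_*(Z_2)$ is $H_*(Z)$. It follows from (b) that $T$ is a finite $p$-group. Let $i\colon G\to T$ be induced by inclusion, let $I$ be its image, and let $d=\dim(I\otimes\F_p)$ be the minimal number of generators of $I$.

The groups $H_j(Z_2)^-$ have rank zero for $j=0,1,4$. The same holds for $j=3$, because $M_2$ is connected and so $H_3(Z_2)^-\cong H^1(Z_2,M_2)^-$ injects into $H^1(Z_2)^-=0$. By \eqref{eq:euler},
\begin{equation}\label{eq:rank}
\operatorname{rank}H_2(Z_2)^-=e(Z_2)-e(Z)=b.
\end{equation}

Consider the exact sequence
\[ H^2(Z_2)^-\xrightarrow{\ \rho\ }H^2(M_2)^-\xrightarrow{\ \delta\ }H^3(Z_2,M_2)^-.\]
Duality identifies $\delta$ with $i$, so the image of $\delta$ is generated by $d$ elements. By \eqref{eq:rank}, the first group is the direct sum of $\Lambda^b$ and its torsion subgroup $\Ext(T,\Lambda)$. The middle group is isomorphic to $G$. It is thus finite, and so it equals its torsion subgroup $\Ext(G,\Lambda)$. On finite $p$-groups the functor $\Ext(-,\Lambda)$ is Pontryagin duality, and the restriction of $\rho$ to the torsion subgroup is the dual of $i$. The image of this restriction is the dual of $I$, which is generated by $d$ elements. Hence the image of $\rho$ is generated by $b+d$ elements, and $G$ is generated by $b+2d$ elements. This gives
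\begin{equation}\label{eq:count}
d\ge\tfrac12(r_p(K)-b).
\end{equation}

Let $V\subset\Hom(G,\Z/p)=H^1(Y_K;\Z/p)$ be the subspace of characters that factor through $I$. Its dimension is $d$, so by \eqref{eq:count} it is large enough. It remains to prove the signature bound for $\chi\in V$.

Since $\Q/\Z$ is injective, $\chi$ extends from $I$ to a homomorphism $T\to\Z/p^k$ for some $k$. Compose this with the projection $H_1(Z_2;\Z)\to T$, and pair the result with the map $H_1(Z_2;\Z)\to\Z$ that defines the cover $Z_\infty\to Z_2$. The preimage of a meridian is invariant under the involution, so it projects to zero in $T$. We have therefore extended the homomorphism $H_1(M_2;\Z)\to\Z/p^k\times\Z$ over $Z_2$, and may take $U=Z_2$ in Definition \ref{def:cg}.

We compute the dimension of $H_2(Z_2;\C(t))$ by the argument of \cite{CG}. Let $\widetilde Z$ be the $(\Z/p^k\times\Z)$-cover of $Z_2$, which may be disconnected. It is a $\Z/p^k$-cover of $Z_\infty$. The module $\F_p[\Z/p^k]$ has a finite filtration whose quotients are copies of the trivial module $\F_p$. The associated long exact sequences, together with (a), show that
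\[ H_1(\widetilde Z;\F_p)=H_1(Z_\infty;\F_p[\Z/p^k])\]
is finite dimensional. Now $H_1(\widetilde Z;\Z)$ is a finitely generated $\Z[t^{\pm1}]$-module, and reduction modulo $p$ cannot lower its rank. Its rank is therefore zero. Since $H_1(Z_2;\C(t))$ is a direct summand of $H_1(\widetilde Z;\Z)\otimes_{\Z[t^{\pm1}]}\C(t)$, it vanishes.

The groups $H_0(Z_2;\C(t))$ and $H_0(M_2;\C(t))$ vanish because the coefficient system is non-trivial. Hence $H_1(Z_2,M_2;\C(t))=0$, and duality gives $H_3(Z_2;\C(t))=0$. Also $H_4(Z_2;\C(t))=0$, as $Z_2$ is connected with non-empty boundary. Thus
\begin{equation}\label{eq:twisted}
\dim H_2(Z_2;\C(t))=e(Z_2)=2b.
\end{equation}
The signature of a form is at most its dimension in absolute value, so
\[ |\cg(K,\chi)+\sigma(K)+2\sigma(X)|\underset{\eqref{eq:sign}}{=}|\cg(K,\chi)+\sigma(Z_2)|\underset{\eqref{eq:twisted}}{\le}2b.\qedhere\]
\end{proof}

\begin{remark}
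Gilmer's theorem also asserts that a part of the linking form of $Y_K$ has an even integral presentation of rank $2g$ and signature $\sigma(K)$. We have inverted $2$, and we make no such assertion in rank $b$. Conway and Nagel \cite{CN} give knots for which \eqref{eq:upper} is strict.
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{thm:examples}]
Let $c$ be the maximum of $|\cg(R,\chi)|$ over all $\chi\in H^1(Y_R;\Z/p)$, and let $\omega=e^{2\pi i/p}$. We prove the theorem for every $J$ such that
\begin{equation}\label{eq:large}
2\sigma_J(\omega^j)>(c+8)n\qquad\text{for }0<j<p.
\end{equation}
For instance, one can take a connected sum of sufficiently many copies of the torus knot $T_{2,p}$, with the chirality that makes its signatures positive.

Let $\eta_1,\eta_2$ be meridians of the two bands of $R$. Their lifts $\tilde\eta_1,\tilde\eta_2$ generate $H_1(Y_R;\Z)$. Tying $J$ into the bands does not change the Seifert form. So $K_n$ is algebraically slice, $\sigma(K_n)=0$, and $r_p(K_n)=2n$. For a character $\chi=(\chi_1,\dots,\chi_n)$, Proposition \ref{prop:sat} gives
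\[ \cg(K_n,\chi)=\sum_{l=1}^n\Big(\cg(R,\chi_l)+2\sigma_J(\omega^{\chi_l(\tilde\eta_1)})+2\sigma_J(\omega^{\chi_l(\tilde\eta_2)})\Big).\]
Since $\sigma_J(1)=0$, all the terms involving $J$ are non-negative. If $\chi\ne0$, at least one of them is governed by \eqref{eq:large}. Therefore
\begin{equation}\label{eq:big}
\cg(K_n,\chi)>8n\qquad\text{for all }\chi\ne0.
\end{equation}

Suppose that $K_n$ bounds a surface as in Theorem \ref{thm:main} with $b=2g+b_2(X)<2n$. The subspace provided by that theorem is then non-zero, so some $\chi\ne0$ satisfies
\[ |\cg(K_n,\chi)|\le 2b+2|\sigma(X)|\le 4b<8n.\]
This contradicts \eqref{eq:big}, and the inequality is proved.

For sharpness, note that $R(J,J)$ has genus one and Arf invariant zero. By \eqref{eq:upper} it is H-slice in $S^2\times S^2$. Take the boundary connected sum of $m$ such disks with $n-m$ pushed-in Seifert surfaces. This is a null-homologous surface of genus $n-m$ in the punctured $\#^m S^2\times S^2$, with boundary $K_n$.
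\end{proof}

We now pass to the smooth category. Write $\TB(K)$ for the maximal Thurston--Bennequin number of $K$. We need the following slice-Bennequin inequality of Nakamura and Qin, which extends a result of Iida, Mukherjee and Taniguchi \cite{IMT}.

\begin{theorem}[{\cite[Theorem 1.2]{NQ}}]\label{thm:NQ}
Let $X$ be a closed symplectic 4-manifold with $b_1(X)=0$ and $b_2^+(X)\equiv3\pmod4$. If $K$ bounds a smoothly embedded disk $\Delta\subset X^\circ$, then $-[\Delta]^2>\TB(K)$.
\end{theorem}

The other ingredient is that passing to a $(q,1)$-cable preserves H-sliceness in a fixed 4-manifold, while it makes Bennequin-type invariants large. Ince \cite{Ince} used the same feature of cables to separate the untwisting number from the unknotting number.

\begin{proof}[\bf Proof of Theorem \ref{thm:K3}]
The Legendrian Whitehead double of a right-handed trefoil with $tb=0$ is a representative of $D$ with $tb=1$ \cite{AM}. Stabilize it once, so that its contact framing becomes the Seifert framing. Take $q$ Reeb push-offs of the result, and join them by inserting the positive braid $\sigma_1\cdots\sigma_{q-1}$ in the front. The push-offs form a link with $tb=q^2\cdot0=0$, and each of the $q-1$ new crossings adds one. The resulting knot is $D_{q,1}$, so
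\begin{equation}\label{eq:TB}
\TB(D_{q,1})\ge q-1.
\end{equation}

Next we show that the mirror $\overline D$ is smoothly H-slice in $\CPb$. Changing a crossing in the clasp unknots $D$, so $D$ bounds an immersed disk in the 4-ball with a single double point. Blow up this point, using whichever of $\CP$ and $\CPb$ makes the two sheets meet the exceptional sphere with opposite signs. This shows that $D$ is H-slice in $\CP$ or in $\CPb$. In the second case it would be H-slice in $K3\#\CPb$, and Theorem \ref{thm:NQ} would give $0>\TB(D)\ge1$. So $D$ is H-slice in $\CP$. Reversing orientation gives a null-homologous disk for $\overline D$ in the punctured $\CPb$.

This disk has self-intersection zero, so its push-offs induce the Seifert framing on $\overline D$. Take $q$ disjoint push-offs, and join them by $q-1$ half-twisted bands. We obtain a null-homologous disk $\Delta'$ in the punctured $\CPb$. Its boundary is the $(q,-1)$-cable of $\overline D$, which is the mirror of $D_{q,1}$.

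Suppose now that $D_{q,1}$ bounds a smooth disk $\Delta\subset X^\circ$. The connected sum $X\#\CPb$ is formed by an orientation-reversing identification of the two boundary spheres, and we may choose it to carry $\partial\Delta$ to $\partial\Delta'$. Then $S=\Delta\cup\Delta'$ is a smoothly embedded sphere, and
\[ [S]^2=[\Delta]^2+[\Delta']^2=[\Delta]^2\underset{\mathrm{Thm.}\ \ref{thm:NQ}}{\le}-\TB(D_{q,1})-1\underset{\eqref{eq:TB}}{\le}-q.\]
The last statement of the theorem is the case $X=K3$.
\end{proof}

\end{document}
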